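\documentclass[12pt]{article}
\usepackage{hyperref,amsfonts,amssymb,amsmath}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\e{\varepsilon}
\def\ord{\mathrm{ord}}

\begin{document}

\title{p-Determinants and monodromy:\\ optimal precision and denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kontsevich and Odesskii proved that the $p$-determinant of a perturbed Euler operator agrees with a universal series over $\Q$ up to order $Cp$ in the small parameters, for some $C>0$. We find the best constant $C$ for each of their families and lift the congruence to all powers of $p$. For their Heun operator we prove the expected formula for the $p$-determinant and the conjectured formula for the denominators of the universal series.
\end{abstract}

\tableofcontents

\section{Introduction}

We begin with the main example of \cite{KO}, the Heun operator
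$$H=\partial_x\,x(x-1)(x-t)\,\partial_x+x.$$
For small $t$ its monodromy along a loop enclosing $0$ and $t$ has eigenvalues $\exp(\pm2\pi i\lambda)$, where
$$\lambda^2=h(t)=\sum_jc_jt^j=\frac14t^2+\frac1{24}t^3+\frac{101}{576}t^4+\frac{239}{17280}t^5+\dots$$
For a prime $p$, the $p$-determinant $Det_p(H)$ is the determinant of $H$ on $\F_p[t][x]/(x^p)$; see \cite{K} for the general notion. We prove the following.

{\bf Claim.} For every prime $p$ the numbers $c_0,\dots,c_{p-1}$ are $p$-integral and\footnote{In \cite{KO} the upper limit of the sum is printed as $p-2$. That version fails for $p=3$, because $Det_3(H)=0$. The two versions agree modulo $t^{p-1}$.}
\begin{equation}\label{claim}
Det_p(H)=\sum_{j=0}^{p-1}c_jt^j-t^{p-1}\quad\text{in }\F_p[t].
\end{equation}
For $j\ge2$ we have $\ord_2c_j=-\ord_2(2^{j-1}j!)$. For odd primes $p\le j$ we have
\begin{equation}\label{den}
\ord_pc_j=-\alpha_p(j),\qquad \alpha_p(j)=\max_{k\ge1}k(j+1-p^k),
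\end{equation}
with exactly three exceptions: $p=3$ and $j=6,7,8$.

In \cite{KO} the formula (\ref{claim}) is proved only modulo $t^{\lceil p/2\rceil}$, and the valuations are conjectured from computer experiments.

Now we turn to general operators. Fix integers $n\ge1$, $1\le r\le m$ and $l_1\le\dots\le l_n$. Put $\theta=x\partial_x$, $P(\e)=\prod_i(\e-l_i)$ and
\begin{equation}\label{family}
D=P(\theta)+\sum_{i\ge0,\ 0\le j\le m,\ j-i\le r}t_{i,j}x^i\partial_x^j .
\end{equation}
The family of \cite{KO} is the case $r=m$, while $H$ leads to $r=1$, $m=2$. Let $R=\Z[t_{i,j}]$, and let $I$ be the ideal generated by the small parameters, those with $i\le j$. The main theorem of \cite{KO} (Theorems 3 and 4 there) gives a series $L(D)$ with rational coefficients and an unspecified constant $C>0$ such that
\begin{equation}\label{KO}
Det_p(D)=L(D)\quad\text{mod }p,\ I^{\lceil Cp\rceil}.
\end{equation}
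If $m\le n$, then $L(D)=\det\frac{\log M_D}{2\pi i}$, where $M_D$ is the monodromy along a fixed small circle around zero \cite[Section 5]{KO}.

Let $\kappa(p)$ be the supremum of all $\kappa$ such that, modulo $I^\kappa$, the series $L(D)$ is $p$-integral and reduces to $Det_p(D)$. For an interval $J\subset\Z$ let $\delta(J)$ be the number of indices $i$ with $l_i\in J$, decreased by one if $J$ contains both $-1$ and $0$. Put
$$d_0=\max_{a\in\Z}\delta([a,a+r]),\qquad d_\infty=\max\big(0,(r+1)(m-n)\big),$$
$$\mu=\max(r,d_0,d_\infty),\qquad \ell=\max(l_n,0)-\min(l_1,-1).$$
Our main result (Theorems 2 and 3) is that
$$\kappa(p)\ge\frac{p-\ell}{\mu}\ \text{ for all primes},\qquad \kappa(p)\le\frac p\mu+O(1)\ \text{ for infinitely many primes}.$$
Thus the supremum of the constants $C$ for which (\ref{KO}) holds for all large $p$ is exactly $1/\mu$, for every choice of $n,m,r,l_1,\dots,l_n$. The lower bound comes from an identity in characteristic zero (Theorem 1), which also lifts (\ref{KO}) to all powers of $p$. We show in addition that $L(D)$ diverges when $m>n$ (Theorem 4), so the condition $m\le n$ in the monodromy formula cannot be dropped.

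The closest later work is \cite{KO2}. It extends (\ref{KO}) to rational exponents and to the whole arithmetic support, modulo $t^N$ for primes larger than an unspecified bound $C_N$. Its Section 7 continues the experiments on denominators and proposes a $p$-adic model for $h$. We take the expansion in closed walks and the Weierstrass polynomial from \cite{KO}. A factorization similar to our Lemma 2, for sufficiently large matrices, is Proposition 3.1 of \cite{KO2}. Here we need its exact range and explicit boundary factors, whose denominators we control.

Section 2 contains the matrix lemmas. We prove the congruences in Section 3 and their optimality in Section 4. Section 5 treats the case $m>n$, and the Claim is proved in Section 6.

\section{Matrix lemmas}

We grade $R$ by giving degree $1$ to the small parameters and degree $0$ to the others. The component of degree $k$ of a series $F$ is denoted by $F^{(k)}$. It is a polynomial in the $t_{i,j}$, and the coefficients of $F$ are the coefficients of these polynomials.

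Define $B(\e)=(b_{ij}(\e))_{i,j\in\Z}$ by $Dx^{\e+j}=\sum_ib_{ij}(\e)x^{\e+i}$. Then $b_{i+1,j+1}(\e)=b_{ij}(\e+1)$ and
\begin{equation}\label{tri}
b_{ij}=0\ \text{ if }j-i>r,\qquad b_{ij}(0)=0\ \text{ if }i<0\le j.
\end{equation}
Put $\Delta_N(\e)=\det(b_{ij}(\e))_{0\le i,j<N}$, so that $Det_p(D)=\Delta_p(0)$ mod $p$. For large $N$ the determinant $\Delta_{2N}(\e-N)$ is the product of an invertible power series in $\e$ and a unique monic polynomial congruent to $\e^n$ modulo $I$, its Weierstrass polynomial. By definition \cite[Theorem 4]{KO}, $L(D)=(-1)^nw(0)$, where $w$ is the $I$-adic limit of these polynomials.

Give a step from $j$ to $i$ the weight $b_{ij}(\e)/P(\e+j)-\delta_{ij}$. It has degree $0$ if $i>j$ and degree $1$ otherwise. The weight of a closed walk in $\Z$, with a marked starting point, is the product of the weights of its steps. A closed walk of degree $k$ descends by at most $rk$ in total. Hence it has at most $(r+1)k$ steps, and its maximum and minimum differ by at most $rk$.

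Let $f_s(\e)$ be the sum of the weights of all closed walks with minimum $0$ and maximum $s$, a walk with $q$ steps being counted with the factor $(-1)^{q-1}/q$. Put $f=\sum_{s\ge0}f_s$. The identity $\log\det=\mathrm{tr}\log$ gives
\begin{equation}\label{walks}
\log\frac{\Delta_N(\e)}{P(\e)\cdots P(\e+N-1)}=\sum_{s=0}^{N-1}\ \sum_{a=0}^{N-1-s}f_s(\e+a).
\end{equation}

{\bf Lemma 1.} The coefficients of $f^{(k)}$ are $O(\e^{d_\infty k})$ at infinity and have poles of order at most $d_0k$. If $k<p$, the coefficients of $f_s^{(k)}$ lie in $\Z_{(p)}[\e,P(\e)^{-1},\dots,P(\e+s)^{-1}]$.

{\bf Proof.} Each step has weight $O(\e^{m-n})$, which gives the first statement.

All poles are integers. After translating a walk, it is enough to bound the pole of its weight at $\e=0$. The steps of a closed walk split into simple cycles, so we may take a simple cycle of degree $k$, with minimum $a$ and maximum $b$. It visits each point at most once. If $a<0\le b$, it contains a step whose numerator vanishes at $\e=0$, by (\ref{tri}). So its pole has order at most $\delta([a,b])$. Cut $[a,b]$ into at most $k$ intervals with at most $r+1$ points each. At most one of them contains $\{-1,0\}$, so $\delta([a,b])$ is at most the sum of their values of $\delta$. Each of them can be enlarged to $r+1$ points without decreasing $\delta$. Hence $\delta([a,b])\le d_0k$.

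The fraction in (\ref{walks}) equals $1$ modulo $I$, so its logarithm has no denominator $p$ in degrees below $p$. The last statement follows by induction on $s$ from (\ref{walks}) with $N=s+1$. $\square$

For $j\in\Z$ and $q\ge1$, the function $(\e-j)^{-q}-\e^{-q}$ has the form $\varphi(\e+1)-\varphi(\e)$, where $\pm\varphi$ is the sum of $(\e-a)^{-q}$ over $\min(0,j)<a\le\max(0,j)$. Applying this to partial fractions, as in rational summation \cite{A}, we write
$$f(\e)=U(\e)+T(\e)+\varphi(\e+1)-\varphi(\e).$$
Here $U$ is the polynomial part of $f$, and $T$ is the sum of all principal parts of $f$, each moved to $\e=0$. Put
$$u=\exp U,\qquad w=\e^n\exp T,\qquad E(\e)=\sum_s\sum_{a=1}^sf_s(\e-a),$$
$$\Pi(\e)=\prod_i\frac{\Gamma(\e-l_i)}{\Gamma(\e)}\in\Q(\e),\qquad F_+=\frac{w\exp(-\varphi)}{\Pi},\qquad F_-=\Pi\exp(\varphi-E).$$
The next lemma shows that this $w$ is the same as before. The poles of $f_s$ lie in $[l_1-s,l_n]$. Hence, in degrees at most $k$, all poles of $T,\varphi,E,F_\pm$, and all zeros and poles of $\Pi$, are integers of absolute value at most $rk+\ell$.

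{\bf Lemma 2.} For $N\ge\max(1,rk)$ we have
\begin{equation}\label{fact}
\Delta_N(\e)=F_+(\e)F_-(\e+N)\prod_{a=0}^{N-1}u(\e+a)\prod_{a=1}^{N-1}w(\e+a)\quad\text{mod }I^{k+1}.
\end{equation}
The series $F_\pm$ are regular at $\e=0$, the series $w$ is the limit of the Weierstrass polynomials, and $w(0)=F_+(0)F_-(0)$.

{\bf Proof.} Modulo $I^{k+1}$ only $s\le rk\le N$ contributes to $f$ and $E$. So the right side of (\ref{walks}) equals $\sum_{a=0}^{N-1}f(\e+a)-E(\e+N)$. With $G=\Pi\exp\varphi$ we have
$$P(\e)\exp f(\e)=u(\e)w(\e)\,G(\e+1)/G(\e),$$
and (\ref{fact}) follows by telescoping.

Now let $N>rk+\ell$ and work modulo $I^{k+1}$. Applying (\ref{fact}) three times, we get
$$\Delta_N(\e)=F_+(\e)\eta_+(\e),\qquad\Delta_N(\e-N)=F_-(\e)\eta_-(\e),$$
$$\Delta_{2N}(\e-N)=w(\e)\eta_+(\e)\eta_-(\e),$$
where $\eta_\pm$ are regular and invertible at $\e=0$. Hence $F_\pm$ and $w$ are regular at $0$. Since $w=\e^n+O(\e^{n-1})$ is a Laurent polynomial in each degree, it is the Weierstrass polynomial. Finally, $\Delta_{2N}(-N)=\Delta_N(-N)\Delta_N(0)$ by (\ref{tri}), which gives $w(0)=F_+(0)F_-(0)$. $\square$

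{\bf Lemma 3.} Let $p>rk+\ell$. Modulo $I^{k+1}$, the series $U,T,w$ and the Taylor series of $F_\pm$ at $0$ are $p$-integral. The value $F_-(p)$ is the $p$-adic sum of the Taylor series at $\e=p$.

{\bf Proof.} We have $k<p$, and the poles of $f$ in degrees at most $k$ are distinct modulo $p$. By Lemma 1 the partial fraction expansion of $f$ is $p$-integral in these degrees. So $U,T,\varphi,E,\Pi^{\pm1}$ have coefficients in
$$\mathcal O_p=\Z_{(p)}[\e,(\e-j)^{-1}:\ |j|<p].$$
As $k<p$, so do $w$ and $F_\pm$. An element of $\mathcal O_p$ that is regular at $0$ is a $p$-integral polynomial divided by a product of factors $\e-j$ with $p\nmid j$. $\square$

\section{p-Determinants and the series $L(D)$}

Define $V$ by $V(\e+1)-V(\e)=U(\e)$ and $V(0)=0$, with polynomial coefficients. Put
$$\mathcal L(\e)=(-1)^nF_+(0)F_-(\e)\exp V(\e).$$
The coefficients of $\mathcal L$ are rational functions regular at $0$. Write $\sum_{j\ge0}L_j\e^j$ for its Taylor series.

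{\bf Theorem 1.} We have $L_0=L(D)$. For every integer $N>rk+\ell$,
$$\Delta_N(0)=(-1)^n\mathcal L(N)\,w(1)\cdots w(N-1)\quad\text{mod }I^{k+1}.$$
If $p>\max(r,d_\infty)k+\ell$, then $w$ and all $L_j$ are $p$-integral modulo $I^{k+1}$, and
$$\Delta_p(0)=(-1)^nw(1)\cdots w(p-1)\,\big(L(D)+pL_1+p^2L_2+\dots\big)\quad\text{in }\Z_p\otimes R/I^{k+1}.$$

{\bf Proof.} The first two statements are Lemma 2 at $\e=0$. Under the last assumption $U$ has degree at most $p-2$ in $\e$ modulo $I^{k+1}$, by Lemma 1. So $V$ is $p$-integral, and Lemma 3 applies. $\square$

{\bf Theorem 2.} Put $S_p=\sum_{a=0}^{p-1}U(a)+\sum_{a=1}^{p-1}T(a)$. If $p>rk+\ell$, then
\begin{equation}\label{defect}
Det_p(D)=L(D)\exp S_p\quad\text{mod }p,\ I^{k+1}.
\end{equation}
Consequently, $\kappa(p)\ge(p-\ell)/\mu$ for every prime $p$.

{\bf Proof.} Put $N=p$ and $\e=0$ in (\ref{fact}). By Lemmas 2 and 3, $F_+(0)F_-(p)=w(0)$ mod $p$. The remaining factor is $(p-1)!^n\exp S_p$, and Wilson's theorem gives (\ref{defect}).

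Modulo $p$, the sums $\sum_{a=0}^{p-1}a^j$ for $0\le j\le p-2$ and $\sum_{a=1}^{p-1}a^{-j}$ for $1\le j\le p-2$ vanish. If $\mu k<p-\ell$, then $d_0k$ and $d_\infty k$ are at most $p-2$. By Lemma 1, $S_p=0$ modulo $p$ and $I^{k+1}$. $\square$

\section{The optimal constant}

Let $\omega$ be the lowest degree occurring in $L(D)$. It is at most $n$: for $D=P(\theta)+c$ the determinant $\Delta_{2N}(-N)=\prod_j(P(j)+c)$ has order at most $n$ in $c$.

{\bf Theorem 3.} (a) If $\mu>r$, then $\kappa(p)=(p-1)/\mu+\omega$ for infinitely many primes $p$.

(b) If $\mu=r$, then $\kappa(p)=p/r+O(1)$ for all large primes $p$.

{\bf Proof of (a).} Take a large prime $p=\mu k+1$. Since $\mu>r$, the formula (\ref{defect}) holds modulo $I^{k+\omega+1}$. By Lemma 1, $S_p$ vanishes modulo $p$ in degrees below $k$, and
$$S_p^{(k)}=-[\e^{p-1}]\,U^{(k)}-[\e^{1-p}]\,T^{(k)}\quad\text{mod }p.$$
The ring $R/pR$ is a domain, and $L(D)^{(\omega)}$ is nonzero modulo large $p$. So it suffices to show that $S_p^{(k)}\ne0$ mod $p$ for some specialization of the form
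$$D=P(\theta)+x\,g(\theta)+t\,x^{-r}q(\theta).$$
We write $\e^{\underline j}=\e(\e-1)\cdots(\e-j+1)$.

Suppose that $\mu>d_0$, so that $\mu=d_\infty$ and $[\e^{1-p}]T^{(k)}=0$. Take $g=q=\e^{\underline m}$. Up to translation there are $\binom{(r+1)k}{k}$ closed walks of degree $k$. Each has $(r+1)k$ steps, and its weight is asymptotic to $t^k\e^{p-1}$. Thus
$$[\e^{p-1}]\,U^{(k)}=\pm\frac1{(r+1)k}\binom{(r+1)k}{k}t^k .$$
This is nonzero modulo $p$, because $(r+1)k\le p-1$.

Suppose that $\mu=d_0$. Let $[b-r,b]$ be the leftmost interval of $r+1$ points with $\delta=d_0$. Take $q=\e^{\underline r}$ and $g=\e-b$. The only simple cycles are $a\to a+1\to\dots\to a+r\to a$, with weights $t\phi(\e+a)$, where
$$\phi(\e)=\frac{(\e+r)^{\underline r}\,g(\e)\cdots g(\e+r-1)}{P(\e)\cdots P(\e+r)}.$$
Since $\deg\phi\le r-1<\mu$, we have $[\e^{p-1}]U^{(k)}=0$.

For $N$ large, the quotient $\Delta_{2N}(\e-N)/\prod_{j=-N}^{N-1}P(\e+j)$ is the sum, over sets of disjoint intervals $[a,a+r]$, of the products of $(-1)^rt\phi(\e+a)$. The pole of $\phi(\e+a)$ at $0$ has order $\delta([a,a+r])$, decreased by one if $a\le b<a+r$. Put $t=\tau\e^{\mu}$ and let $\e\to0$. The interval $[b-r,b]$ survives in the limit, and no other interval meeting it does. So the limit is a nonconstant polynomial $\prod_{i=1}^\rho(1-\beta_i\tau)\in\Q[\tau]$, independent of $N$, with all $\beta_i\ne0$. Taking logarithms and using (\ref{walks}), we obtain
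$$[\e^{-\mu k}]\,T^{(k)}=-\frac{t^k}k\sum_{i=1}^\rho\beta_i^k .$$
Infinitely many primes split completely in the field generated by all $\mu$-th roots of the $\beta_i$. For large such primes we have $p=1$ mod $\mu$ and $\sum\beta_i^k=\rho\ne0$ mod $p$. $\square$

For part (b) we use that $Det_p(D)$ does not involve $t_{p,0}$, and we show that $L(D)$ does involve it modulo $p$. The equality $\mu=r$ implies $r\le m\le n$.

We may assume that one of the exponents is a nonnegative number $l$. Indeed, the formal adjoint $D^*$ has the matrix $(b_{-1-j,-1-i}(-\e))$. The operator $(-1)^nD^*$ is the family (\ref{family}) with exponents $-1-l_i$, up to a graded automorphism of $R$. Passing to it multiplies both $L(D)$ and $Det_p(D)$ by $(-1)^n$.

Write $P=(\e-l)P_1$ and $Q=(\e-l)(P_1+c)$, and let $p$ be large. Consider
\begin{equation}\label{spec}
D=Q(\theta)+t\partial_x^r+yx^p+vx^Kg(\theta),
\end{equation}
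where $c,t$ are small. If $r\ge2$, we take $g\in\{1,\e\}$ and integers $K,k$ with $0<K<p$ and $rk=p+K$, and we put $M=t^kyv$. If $r=1$, we take $v=0$, $k=p$ and $M=t^ky$. In both cases no closed walk gives a divisor of $M$ other than $1$ and $M$.

Take all simple cycles through $l$ that give the monomial $M$. For each, divide the product of its matrix entries at $\e=0$ by $M$ and by $\prod Q(j)$, where $j$ runs over its points other than $l$. Let $\Sigma\in\Q(c)$ be the sum of these quotients. Let $\mathcal V$ be the localization of $\Z[c]$ at the ideal $(p)$. A bar denotes reduction to its residue field $\F_p(c)$, and $\ord_c$ denotes the order at $c=0$.

{\bf Lemma 4.} There is a constant $C_1$ such that for every large $p$ one can choose the data in (\ref{spec}) with $k\le p/r+C_1$, $\Sigma\in\mathcal V$ and $\ord_c\overline\Sigma\le C_1$.

{\bf Proof.} {\bf 1.} By (\ref{tri}), a cycle with nonzero contribution stays in $[0,l+2p)$. Among its denominators only $Q(l+p)=p(P_1(l+p)+c)$ can be a non-unit of $\mathcal V$. The cycle contains a jump $a\to a+p$. So the product of its descending entries is divisible by $(a+1)\cdots(a+p)$, and hence by $p$. Thus $\Sigma\in\mathcal V$, and only cycles through $l+p$ contribute to $\overline\Sigma$.

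If $r=1$, there is one such cycle. It contributes $(l+p)!/\big(l!\prod_{j=1}^pQ(l+j)\big)$, whose reduction has $\ord_c\le0$. This settles the case $r=1$.

Let $r\ge2$. A cycle consists of two jumps and two descending runs, which lie in different classes modulo $r$. The points $l$ and $l+p$ lie in different runs. Since $K<p$, the long jump must be $l\to l+p$. Therefore $\Sigma=\sigma_k/Q(l+p)$ mod $p\mathcal V$, where, with $\pi=p$,
$$\sigma_k=\sum_{i=0}^kg(l+\pi-ri)X_iY_{k-i},$$
$$X_i=\frac{(l+\pi)^{\underline{ri}}}{\prod_{j=1}^iQ(l+\pi-rj)},\qquad Y_i=\frac{(l+ri)^{\underline{ri}}}{\prod_{j=1}^iQ(l+rj)}.$$
Put $a=l+p-ri$. The $i$-th term of $\sigma_k$ vanishes if $a<0$. Otherwise it is
\begin{equation}\label{term}
g(a)\,\frac{(l+p)!}{l!}\,(a+1)\cdots(a+K)
\end{equation}
divided by a product of values of $Q$ that are units of $\mathcal V$. For $p<rk<2p$ let $s_k\in\F_p(c)$ be the reduction of $\sigma_k/p$. It suffices to bound $\ord_cs_k$ for some $k\le p/r+O(1)$.

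{\bf 2.} We first find one $k$ with $\ord_cs_k\le0$, near the upper end of the range. The numbers $a=l+p-ri\ge0$, $i\ge0$, have distinct residues in $[0,p)$. Let $a_0<r$ be the least residue. Let $K$ be the largest integer below $p-a_0$ with $r\mid p+K$. Then $K>p-2r\ge l$, so all these $a$ occur in $\sigma_k$.

By (\ref{term}), a term contributes to $s_k$ for $g=1$ exactly when the residue of $a$ is less than $p-K$. Since $a_0<p-K\le a_0+r$, there are one or two such terms, and each has $\ord_c\le0$. Their residues are distinct, so each is an $\F_p$-linear combination of the two values of $s_k$ for $g=1$ and $g=\e$. Hence $\ord_cs_k\le0$ for one of these $g$, which we now fix.

{\bf 3.} Next we derive a recurrence for $\sigma_k$, by the standard argument for the existence of a $b$-function. Regard $\pi$ as a variable, and put $X=\sum X_iz^i$, $Y=\sum Y_iz^i$, $\sigma=\sum\sigma_kz^k$ and $\vartheta=rz\partial_z$. Then
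$$\vartheta\,Q(l+\pi-\vartheta)X=z(\vartheta+r)(l+\pi-\vartheta)^{\underline r}X,\qquad Q(l+\vartheta)Y=z(l+r+\vartheta)^{\underline r}\,Y.$$
Let $\mathcal O=\Z[c,\pi]$, and let $\mathcal O'$ be the localization of $\mathcal O[z]$ at $1+z\mathcal O[z]$. Since $2\le r\le n$, the polynomial $Q$ is monic and both equations have leading coefficients invertible in $\mathcal O'$. So the $\mathcal O'$-module $\mathcal M$ spanned by all $\vartheta^iX\cdot\vartheta^jY$ is finitely generated. It contains $\sigma$.

Let $b_0\in\mathcal O[\xi]$ be the characteristic polynomial of $\xi_1+\xi_2$ on the free $\mathcal O$-module
$$\mathcal O[\xi_1,\xi_2]/\big(\xi_1Q(l+\pi-\xi_1),\,Q(l+\xi_2)\big).$$
This module maps onto $\mathcal M/z\mathcal M$, with $\xi_1+\xi_2$ acting as $\vartheta$. Hence $b_0(\vartheta-rj)z^j\mathcal M\subset z^{j+1}\mathcal M$. Put $\mathcal N=\sum_i\mathcal O'\vartheta^i\sigma$. By the Artin--Rees lemma, $\mathcal N\cap z^J\mathcal M\subset z\mathcal N$ for some $J$. Thus $b(\vartheta)\sigma\in z\mathcal N$ for $b(\xi)=\prod_{j=0}^{J-1}b_0(\xi-rj)$. Clearing a denominator from $1+z\mathcal O[z]$, we get
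\begin{equation}\label{rec}
b(rk)\sigma_k=\sum_{j=1}^{J'}q_j(k)\sigma_{k-j},\qquad q_j\in\mathcal O[k].
\end{equation}
Here $J,J',q_j$ depend only on $P,l,r,g$.

{\bf 4.} At $\pi=0$ every root of $b_0$ is a difference of two roots of $Q$. No such difference is a nonzero integer, because the roots of $P_1+c$ are transcendental over $\Q$ and $P_1$ is not periodic. At $c=0$ the differences are integers of absolute value at most $\ell$. So for large $p$ and $\xi\in\F_p^\times$, the order $\ord_c\overline{b_0(\xi)}$ is zero unless $\xi\in\{\pm1,\dots,\pm\ell\}$, and in that case it is bounded independently of $p$. The arguments $r(k-j)$ with $p<rk<2p$ and $0\le j<J$ are nonzero modulo $p$, and each residue occurs at most $J$ times. Therefore
$$\sum_{p<rk<2p}\ord_c\overline{b(rk)}\le C_2$$
with $C_2$ independent of $p$.

Put $\pi=p$ in (\ref{rec}), divide by $p$ and reduce. If the first $J'$ elements $s_k$ all had $\ord_c>C_2$, then by induction every $s_k$ would have positive order. This contradicts step 2. $\square$

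{\bf Proof of Theorem 3(b).} Choose (\ref{spec}) as in Lemma 4. Discard all monomials in $t,y,v$ that do not divide $M$, and write the Weierstrass factorization as
$$\Delta_{2N}(\e-N)=(w_0+Mw_1)(\eta_0+M\eta_1).$$
Here $w_0$ is the Weierstrass polynomial of $\prod_jQ(\e+j)$. It does not depend on $p$ or on large $N$, and $w_0(0)=0$. Comparing the coefficients of $\e$ and of $M$, we get
$$w_0'(0)\eta_0(0)=Q'(l)\prod_{j\ne l}Q(j),\qquad w_1(0)\eta_0(0)=\pm\Sigma\prod_{j\ne l}Q(j).$$
So the coefficient of $M$ in $L(D)$ is $\pm\Omega\Sigma$, where $\Omega=w_0'(0)/Q'(l)$ is a nonzero element of $\Q[[c]]$ independent of $p$.

Put $\Theta=\prod_{j=0}^{l+2p}(P_1(j)+c)\in\Z[c]$. Then $\Theta\Sigma\in\Z_{(p)}[c]$, and its reduction has order at most $C_1+3n$. Put $C_3=C_1+3n+\ord_c\Omega$. For large $p$, the series $\Omega$ is $p$-integral modulo $c^{C_3+1}$ and its leading coefficient is a $p$-adic unit. Hence $\Theta\Omega\Sigma\ne0$ modulo $p$ and $c^{C_3+1}$. So for some $j\le C_3$ the coefficient of $c^jM$ in $L(D)$ does not lie in $p\Z_{(p)}$. But $Det_p(D)$ does not involve $y$. Therefore $\kappa(p)\le k+C_3=p/r+O(1)$. The lower bound is Theorem 2. $\square$

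\section{Relation to monodromy for $m>n$}

Remark 3 of \cite{KO} leaves open the analytic meaning of $L(D)$ for $m>n$. We show that it is not the Taylor series of a holomorphic function.

{\bf Theorem 4.} If $m>n$, then $L(D)$ diverges on a four-parameter subfamily of operators with polynomial coefficients.

{\bf Proof.} Passing to the adjoint if necessary, assume that $l=l_n\ge0$. Put $g=\e^{m-1}(\e-l)$ and
$$D=P(\theta)+c(\theta-l)+xg(\theta)+tx^{-1}g(\theta)+c'+yx.$$
The matrix $B(0)$ is tridiagonal, and its $l$-th column vanishes when $c'=y=0$. On this locus $\Delta_{2N}(-N)=0$, and its derivatives in $c'$ and $y$ are the cofactors of the entries $(l,l)$ and $(l+1,l)$. The first cofactor has order less than $n$ in $c$ at $t=0$. Dividing by the Weierstrass unit and letting $N\to\infty$, we find on this locus that $\partial_{c'}L\ne0$ and
$$\partial_yL=-t\,g(l+1)\,\Phi\,\partial_{c'}L,\qquad\Phi=\lim_{N\to\infty}\frac{\Delta_{N-1}(l+2)}{\Delta_N(l+1)}\in\Q[[c,t]].$$
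A formal power series that is a quotient of convergent ones is convergent. So if $L$ converged, $\Phi$ would too. However,
$$P(l+1)\Phi|_{c=0}=\frac1{1-\dfrac{a_1t}{1-\dfrac{a_2t}{1-\dots}}},\qquad a_j=\frac{g(l+j)g(l+j+1)}{P(l+j)P(l+j+1)}>0 .$$
The coefficient of $t^k$ here is at least $a_1\cdots a_k$, and $a_j\to\infty$. $\square$

\section{The Heun example}

After the rescaling $x\mapsto(1+t)x$, the operator $H$ becomes $-(1+t)D$, where
$$D=\theta(\theta+1)-x(\theta+1)^2-zx^{-1}\theta^2,\qquad z=\frac t{(1+t)^2}.$$
Here $n=m=2$, $(l_1,l_2)=(-1,0)$ and $r=\mu=\ell=1$. The simple cycle on the points $j-1,j$ has weight $a(\e+j)$, where
$$a(\e)=\frac{z\e^2}{\e^2-1},\qquad\prod_{j=i}^Ja(\e+j)=z^{J-i+1}\frac{(\e+i)(\e+J)}{(\e+i-1)(\e+J+1)}.$$
Since $a$ is even, $\Delta_{2N}(\e-N)$ and $w$ are even. The roots of $w$ are the monodromy exponents $\pm\lambda$ \cite[Theorem 5 and Example 1]{KO}. Thus $w=\e^2-h$.

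{\bf Theorem 5.} For every prime $p$, the numbers $c_0,\dots,c_{p-1}$ are $p$-integral and (\ref{claim}) holds.

{\bf Proof.} We work modulo $z^p$, one order beyond Theorem 2. The terms $f_s$ with $s\le p-2$ have poles in $[1-p,0]$, so their partial fractions are $p$-integral. The only other term is
$$f_{p-1}=-\prod_{j=1}^{p-1}a(\e+j)=z^{p-1}\big(-1+\chi(\e+1)-\chi(\e)\big),\qquad\chi=\frac{p-1}p\sum_{j=0}^{p-1}\frac1{\e+j}.$$
Hence $U,T,w$ are $p$-integral, which proves the first statement. Also $\varphi=\varphi_0+z^{p-1}\chi$, where $\varphi_0$ has coefficients in $\mathcal O_p$.

Since $\Pi=\e$, we have $F_+=w\exp(-\varphi_0)/\e-z^{p-1}\e\chi$. The first summand is regular at $0$ and has coefficients in $\mathcal O_p$. So
$$F_+(0)\in-\frac{p-1}pz^{p-1}+z\Z_{(p)}[z].$$
The series $F_-$ equals $\e$ modulo $z$, and it has no pole at $\e=p$ modulo $z^p$. By Lemma 3 with $k=p-2$, the difference $F_-(p)-F_-(0)$ lies in $p+pz\Z_{(p)}[z]$ modulo $z^{p-1}$. Therefore
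$$F_+(0)F_-(p)=w(0)+z^{p-1}\quad\text{mod }p,\ z^p.$$

Now use (\ref{fact}) with $N=p$ and $k=p-1$. The remaining factor $(p-1)!^2\exp S_p$ is $p$-integral and equals $1$ modulo $p$ and $z^{p-1}$. We get $Det_p(D)=-h+z^{p-1}$ modulo $z^p$. Hence
$$Det_p(H)=(-1-t)^pDet_p(D)=h-t^{p-1}\quad\text{mod }t^p.$$
Finally, $Det_p(H)$ has degree less than $p$ in $t$, because $H\cdot1=x$ does not involve $t$. $\square$

In particular $\kappa(p)=p-1$ for this family, so the bound of Theorem 2 is attained at every prime.

{\bf Theorem 6.} For $j\ge2$ we have $\ord_2c_j=-\ord_2(2^{j-1}j!)$. For odd primes $p\le j$ the formula (\ref{den}) holds, except that $\ord_3c_j>-\alpha_3(j)$ for $j=6,7,8$.

{\bf Proof for odd $p$.} {\bf 1.} Let $Z_j(\e)$ be the sum of $\prod_{s\in A}(-a(\e+s))$ over subsets $A\subset[j,N-1]$ without two consecutive elements. Then $Z_j=Z_{j+1}-a(\e+j)Z_{j+2}$, and
$$\frac{\Delta_{2N}(\e-N)}{\prod_jP(\e+j)}=Z_1(\e)Z_1(-\e)-a(\e)Z_2(\e)Z_2(-\e).$$
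The series $Z_2$ is a unit in $\Q[[\e,z]]$. Letting $N\to\infty$, we see that $w$ differs by a unit from
$$\big(\e-zG(\e)\big)\big(\e+zG(-\e)\big)+\frac{z\e^4}{1-\e^2},\qquad G(\e)=\frac{(\e+1)^2/(\e+2)}{1-\dfrac{a(\e+2)}{1-\dfrac{a(\e+3)}{1-\dots}}}.$$
Therefore $h=z^2\nu^2$, where $\nu\in\frac12+z\Q[[z]]$ is the unique solution of
\begin{equation}\label{nu}
\nu=G(z\nu)-\frac{z^3\nu^4}{(1-z^2\nu^2)(\nu+G(-z\nu))}.
\end{equation}

{\bf 2.} Put $\beta(i)=\max_{k\ge0}k(i+3-p^k)$. This function is convex and $\beta(0)=0$. Its first break point is $i_0=p-3$ for $p\ge5$, and $i_0=12$ for $p=3$. Hence $\beta(i)+\beta(i')\le\beta(i+i')$, and the inequality is strict if $i,i'>0$ and $i+i'>i_0$.

Let $\mathcal A\subset\Q[[\e,z]]$ consist of the series whose terms of total degree $i$ have coefficients in $p^{-\beta(i)}\Z_{(p)}$. It is a ring, and its elements with unit constant term are invertible. It is closed under the substitutions $(\e,z)\mapsto(z\nu_1,z\nu_2)$ with $\nu_1,\nu_2\in\mathcal A\cap\Q[[z]]$.

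For $i>i_0$ and $F\in\mathcal A\cap\Q[[z]]$, put $\Lambda_iF=p^{\beta(i)}[z^i]F$ mod $p$. By strictness, $\Lambda_i$ kills a product of two series without constant term. So it is a derivation at $z=0$, and
\begin{equation}\label{sub}
\Lambda_iF(z\nu_1,z\nu_2)=\Lambda_iF(z\nu_1(0),z\nu_2(0))\qquad(F\in\mathcal A).
\end{equation}
This is a $p$-adic counterpart of the calculus of factorially divergent series in \cite{B}.

{\bf 3.} By the Stieltjes--Rogers expansion (see \cite{F}),
$$G=\frac{(\e+1)^2}{\e+2}\Big(1+\sum_{J\ge2}\ \sum_{n_2,\dots,n_J\ge1}\ \prod_{s=2}^{J-1}\binom{n_s+n_{s+1}-1}{n_{s+1}}\prod_{s=2}^Ja(\e+s)^{n_s}\Big).$$
Apart from its binomial factors, a term with given $J$ equals
$$z^{J-2}(\e+1)(\e+J)\,\frac z{\e+J+1}\prod_{s=2}^Ja(\e+s)^{n_s-1}.$$
Let $q=p^k\le J+1<p^{k+1}$ and $\mathcal B=\Z_{(p)}[[\e/q,z/q]]$. For $1\le s\le J+1$, the fraction $z/(\e+s)$ lies in $\mathcal B$, and it lies in $p\mathcal B$ if $q\nmid s$. Since
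$$a(\e+s)=\frac{(\e+s)^2}2\Big(\frac z{\e+s-1}-\frac z{\e+s+1}\Big),$$
the term lies in $z^{J-2}\mathcal B$. So its coefficients of total degree $i$ have valuation at least
$$-k(i-J+2)\ge-k(i+3-q)\ge-\beta(i).$$
Thus $G\in\mathcal A$, and iteration of (\ref{nu}) gives $\nu\in\mathcal A$.

If $\beta(i)>0$, the valuation $-\beta(i)$ can occur only when $k\ge1$, $J=q-1$ and $k(i+3-q)=\beta(i)$. For $J=q-1$ we have, modulo $p\mathcal B$, $a(\e+s)=0$ for $s<J$ and $a(\e+J)=-\frac z{2(\e+q)}$. Summing over $n_J$, we find that the terms with $J=q-1$ add up to
\begin{equation}\label{pole}
-\frac{z^{q-2}}{q+\e+z/2}\quad\text{mod }pz^{q-3}\mathcal B .
\end{equation}

{\bf 4.} Let $i>i_0$. The last term of (\ref{nu}) is killed by $\Lambda_i$. By (\ref{sub}) and (\ref{pole}),
$$\Lambda_i\nu=\Lambda_iG(z/2)=(-1)^i\,\#\{k\ge1:\ k(i+3-p^k)=\beta(i)\}.$$
The function $k\mapsto k(i+3-p^k)$ is strictly concave, so this count is $1$ or $2$, and $\Lambda_i\nu\ne0$. Now $h/t^2=(1+t)^{-4}\nu(t(1+t)^{-2})^2$. The Leibniz rule and (\ref{sub}) give $p^{\beta(i)}c_{i+2}=\Lambda_i\nu$ mod $p$. As $\beta(i)=\alpha_p(i+2)$, this proves (\ref{den}) for $p\ge5$, and for $p=3$, $j\ge15$.

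{\bf 5.} Let $p=3$ and $i\le12$, so that $\beta(i)=i$. Put $z=3y$ and work in $\F_3[y]/(y^{13})$. By step 3, only the constant term of $G$, the terms with $J=2$, and the terms with $J=8$ in degree $12$ survive. By (\ref{pole}), the equation (\ref{nu}) becomes
$$\nu=-1-\frac y{1+y(\nu-1)}+y^{12}.$$
Without the last summand this is $\nu=-1-y\nu^2$. So $\nu=-\sum_i\mathrm{Cat}_iy^i+y^{12}$, where $\mathrm{Cat}_i$ are the Catalan numbers, and $\nu^2=\sum_i\mathrm{Cat}_{i+1}y^i+y^{12}$. Also $y=t/3$ modulo $3\Z[[t/3]]$. Hence the residues of $3^{j-2}c_j$ modulo $3$ for $j=2,\dots,14$ are
$$1,\ 2,\ 2,\ 2,\ 0,\ 0,\ 0,\ 2,\ 2,\ 2,\ 1,\ 1,\ 2.$$
They vanish exactly for $j=6,7,8$. $\square$

{\bf Proof for $p=2$.} We use the change of variables behind Landen's transformation:
$$t=\frac{4s^2}{(1+s^2)^2},\qquad x=\frac{2s}{1+s^2}\cdot\frac{y+s}{1+sy}.$$
A direct computation shows that $H\big((1+sy)\psi\big)=0$ is equivalent to
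$$\partial_y(y^2-s^2)(s^2y^2-1)\partial_y\psi+2s^2(y^2+1)\psi=0.$$
For small $s$ the circle $|y|=1$ corresponds to a loop around $x=0,t$. Put
$$\eta=\frac{2s^2}{1+s^4}=\frac t{2-t},\qquad X=\frac\eta2(y^2+y^{-2}),\qquad Y=\frac\eta2(y^2-y^{-2}),$$
and now let $\theta=y\partial_y$. The equation reads $(\theta+1)(1-X)\theta\psi=(X+Y+\eta)\psi$. For $\rho=\theta\psi/\psi$ it becomes
\begin{equation}\label{ric}
(1+\theta)\rho+\rho^2=\frac{X+Y+\eta+2Y\rho}{1-X}.
\end{equation}

The operator $1+\theta$ has a bounded inverse on the Banach algebra of Laurent series in $y^2$ that converge absolutely on $|y|=1$. By the implicit function theorem, (\ref{ric}) has a solution $\rho$ in this algebra that is analytic in $\eta$ and vanishes at $\eta=0$. Let $\langle\rho\rangle$ be its constant term in $y$. Then $\psi$ has the multiplier $\exp(2\pi i\langle\rho\rangle)$, so $h=\langle\rho\rangle^2$.

On polynomials in $X,Y,\eta$ we have $\theta=2(Y\partial_X+X\partial_Y)$. Regard $X,Y,\eta$ as independent variables. Then $1+\theta$ is invertible over $\Z_{(2)}$ in each degree, so (\ref{ric}) has a unique solution $\rho\in\Z_{(2)}[[X,Y,\eta]]$ without constant term. It specializes to the Taylor series of the analytic solution.

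The constant term $\langle X^aY^b\rangle$ vanishes unless $a$ and $b$ are both even, and
$$\langle X^{2a}Y^{2b}\rangle=(-1)^b(2a-1)!!\,(2b-1)!!\,(2a+2b-1)!!\,\frac{\eta^{2a+2b}}{(2a+2b)!}.$$
So $\langle\cdot\rangle$ maps $\Z_{(2)}[[X,Y,\eta]]$ to the ring $\mathcal H_\eta=\{\sum a_j\eta^j/j!:\ a_j\in\Z_{(2)}\}$. It kills all multiples of $X^2-Y^2-\eta^2$.

Modulo $2$, the equation (\ref{ric}) says $\rho(1+\rho)=(X+Y+\eta)/(1-X)$. Hence $\rho^2$ is a multiple of $(X+Y+\eta)^2$, which equals $X^2-Y^2-\eta^2$ modulo $2$. Therefore
$$\langle\rho\rangle=\Big\langle\frac{X+Y+\eta}{1-X}\Big\rangle=\sum_{j\ge1}\frac{\eta^j}{j!}=e^\eta-1\quad\text{mod }2\mathcal H_\eta .$$
Squaring gives $h=(e^\eta-1)^2$ mod $4\mathcal H_\eta$, so $h/2=\sum_{j\ge2}\eta^j/j!$ mod $2\mathcal H_\eta$.

Finally, put $\tau=t/2$. Then $\eta=\tau/(1-\tau)=\tau+2\zeta$ with $\zeta\in\mathcal H_\tau$. Since $2^i/i!\in2\Z_{(2)}$ for $i\ge1$, the binomial theorem gives $\eta^j/j!=\tau^j/j!$ mod $2\mathcal H_\tau$. Thus $2^{j-1}j!\,c_j$ is a $2$-adic unit for every $j\ge2$. $\square$

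{\bf Corollary.} The $p$-adic radius of convergence of $h(t)$ is zero for every odd prime $p$, and it is $1/4$ for $p=2$.

{\bf Remark.} Example 1 of \cite{KO} also contains two archimedean observations, on the sign of $c_j$ and on the size of its numerator. We do not prove them here.

\end{document}
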